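\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\title{Dimension vectors of submodules over $\tau$-tilting finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\b}[1]{\mathbf{#1}}
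\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\pair}[2]{\langle\, #1 \,|\, #2 \,\rangle}
\newcommand{\eqdef}{:=}
\newcommand{\Sub}{\Omega}
\newcommand{\HN}{\mathsf{P}}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\begin{abstract}
We determine the dimension vectors of the submodules of any module over any $\tau$-tilting finite algebra: they are all the lattice points of its Harder--Narasimhan polytope, and they are cut out by one linear inequality for each indecomposable $\tau$-rigid module.
Conversely, finitely many linear forms suffice for such a description only when the algebra is $\tau$-tilting finite.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

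\section{Introduction}

A \defn{quiver Grassmannian}~$\Gr_{\b{e}}(M)$ parametrizes the submodules with dimension vector~$\b{e}$ of a module~$M$ over a finite dimensional algebra.
The first question about it is whether it is empty.
A.~Schofield~\cite{Schofield} answered this question for general representations of quivers, but no simple answer can be expected for all modules, since M.~Reineke~\cite{Reineke} realized every projective variety as a quiver Grassmannian.
There is however a linear obstruction: the vector~$\b{e}$ has to lie in the \defn{Harder--Narasimhan polytope}~$\HN(M)$, the convex hull of the dimension vectors of all submodules of~$M$.
This polytope was introduced by P.~Baumann, J.~Kamnitzer and P.~Tingley~\cite{BKT}, and its support function was related to dimensions of spaces of morphisms by J.~Fei~\cite{Fei-tropical}.
We call~$M$ \defn{saturated} when there is no other obstruction, that is, when each lattice point of~$\HN(M)$ is the dimension vector of a submodule.

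Two general saturation theorems are available.
K.~M\"ollenhoff and M.~Reineke~\cite[Thm.~4.2]{MollenhoffReineke} proved a linear non-emptiness criterion for all representations of Dynkin quivers.
J.~Fei~\cite{Fei-combinatorics} proved saturation for rigid representations of acyclic quivers, and conjectured the analogous property for the supports of the $F$-polynomials of cluster variables; see also the work of A.~Mattoo and M.~Sherman-Bennett~\cite{MattooShermanBennett} in types~$A$ and~$D$.
Both theorems concern hereditary algebras, for which the representations of a given dimension vector form a vector space and can be compared with a general one.
This is lost in the presence of relations, and to our knowledge the non-emptiness problem has remained open even for representation-finite algebras.
We solve it for the larger class of \defn{$\tau$-tilting finite} algebras of L.~Demonet, O.~Iyama and G.~Jasso~\cite{DIJ}, over any field.

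\begin{theorem}
\label{thm:main}
Every module~$M$ over a $\tau$-tilting finite algebra is saturated.
More precisely, $M$ has a submodule with dimension vector~$\b{e} \in \N^n$ if and only if
\[
\pair{\b{g}(U)}{\b{e}} \le \dim \Hom(U,M)
\]
for each of the finitely many indecomposable $\tau$-rigid modules~$U$, where~$\b{g}(U)$ is the $\b{g}$-vector of~$U$.
\end{theorem}

For Dynkin quivers, this is the criterion of~\cite{MollenhoffReineke}.
It also covers all representation-finite algebras, all tame blocks of group algebras~\cite{EJR}, and many wild algebras, such as the preprojective algebras of large Dynkin diagrams~\cite{Mizuno}.
The description of the polytope~$\HN(M)$ by these inequalities is known~\cite{Fei-tropical, AHIKM}, so that the content of the theorem is integrality.
The difficulty is that stability conditions only produce the submodules at the vertices of~$\HN(M)$, and only constrain those on its boundary.
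For an interior lattice point~$\b{e}$, they yield no more than a submodule with dimension vector~$r\b{e}$ in some power~$M^r$.

Our approach replaces general representations by an augmentation property, similar to that of the independent sets of a matroid.
We enlarge the set of dimension vectors of submodules one direction at a time, until it fills a unimodular cone at a vertex of~$\HN(M)$.
The augmentation property shows that a missing lattice point would survive at each step for one of the two possible signs of the new direction.
The hypothesis of Theorem~\ref{thm:main} is exactly the one under which a finite criterion of this kind exists.

\begin{theorem}
\label{thm:converseIntro}
A finite dimensional algebra is $\tau$-tilting finite if and only if there is a finite set of integer linear forms such that, for every module~$M$, the dimension vectors of the submodules of~$M$ are the integer solutions of a system of upper bounds on these forms.
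In this case, no inequality can be omitted from Theorem~\ref{thm:main}.
\end{theorem}

The lattice points of a Minkowski sum of lattice polytopes need not be sums of lattice points of the summands, and the search for conditions under which they are goes back to T.~Oda~\cite{Oda}.
Since Theorem~\ref{thm:main} applies to decomposable modules, it provides such a condition.

\begin{theorem}
\label{thm:MinkowskiIntro}
For any modules~$M$ and~$N$ over a $\tau$-tilting finite algebra, each lattice point of ${\HN(M) + \HN(N)}$ is the sum of a lattice point of~$\HN(M)$ and a lattice point of~$\HN(N)$.
Moreover, $\HN(M)$ has the integer decomposition property and its toric ideal is generated by quadrics.
\end{theorem}

Section~\ref{sec:algebras} gathers the material on torsion pairs, $\b{g}$-vectors and $\b{c}$-vectors that we use, and Section~\ref{sec:polytopes} describes the cones at the vertices of a Harder--Narasimhan polytope.
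We establish the augmentation property in Section~\ref{sec:augmentation} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:saturation}.
Section~\ref{sec:examples} spells out the criterion for some representation-finite algebras and for preprojective algebras.
Section~\ref{sec:further} treats Minkowski sums (Section~\ref{subsec:Minkowski}), fields of definition (Section~\ref{subsec:fields}), the optimality of the criterion (Section~\ref{subsec:optimality}), and its failure beyond $\tau$-tilting finite algebras (Section~\ref{subsec:beyond}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{$\tau$-tilting finite algebras}
\label{sec:algebras}

Throughout, $A$ is a finite dimensional algebra over an arbitrary field~$k$, and all modules are finite dimensional.
Let~$S_1, \dots, S_n$ be the simple modules.
The \defn{dimension vector}~$[M] \in \N^n$ of a module~$M$ lists their multiplicities in a composition series of~$M$.
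For a class of modules~$\cC$, we write~$[\cC] \eqdef \set{[X]}{X \in \cC}$.
Sums and differences of subsets of~$\R^n$ are taken elementwise.
General references for this section are~\cite{AIR} and, over arbitrary fields, \cite{DIJ}.

\subsection{Torsion pairs}

A \defn{torsion class} (resp.~\defn{torsion-free class}) is a class of modules which contains~$0$ and is closed under extensions and quotients (resp.~extensions and submodules).
For a class~$\cC$, set
\[
\cC^\perp \eqdef \set{Y}{\Hom(\cC,Y) = 0}
\qquad\text{and}\qquad
{}^\perp\cC \eqdef \set{X}{\Hom(X,\cC) = 0}.
\]
A \defn{torsion pair} is a pair~$(\cT,\cF)$ with~$\cF = \cT^\perp$ and~$\cT = {}^\perp\cF$.
Each module~$M$ then has a unique submodule~$tM \in \cT$ with~$M/tM \in \cF$, called its \defn{torsion part}.
Any torsion class~$\cT$ gives a torsion pair~$(\cT,\cT^\perp)$, and any torsion-free class~$\cF$ gives a torsion pair~$({}^\perp\cF,\cF)$.

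We will reach torsion pairs through the following partial objects.

\begin{definition}
An \defn{orthogonal pair}~$(\cT,\cF)$ consists of a torsion class~$\cT$ and a torsion-free class~$\cF$ such that~$\Hom(\cT,\cF) = 0$.
Orthogonal pairs are ordered by componentwise inclusion.
\end{definition}

The next lemma is a standard argument in the study of the lattice of torsion classes, compare~\cite{BCZ, DIRRT}.

\begin{lemma}
\label{lem:extension}
If an orthogonal pair~$(\cT,\cF)$ is not a torsion pair, then there exist a module~$B \ne 0$ whose proper submodules all belong to~$\cF$, and two orthogonal pairs~$(\cT',\cF)$ and~$(\cT,\cF')$ strictly larger than~$(\cT,\cF)$, such that
\[
[\cT'] = [\cT] + \N\,[B]
\qquad\text{and}\qquad
[\cF'] = [\cF] + \N\,[B].
\]
\end{lemma}

\begin{proof}
Let~$\cH \eqdef \cT^\perp \cap {}^\perp\cF$.
For any~$N \in \cT^\perp$, the torsion part of~$N$ with respect to~$({}^\perp\cF,\cF)$ belongs to~$\cH$, and it vanishes only if~$N \in \cF$.
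Since~$\cF \subsetneq \cT^\perp$, the class~$\cH$ thus contains a non-zero module.
Let~$B$ be one of minimal dimension.
A proper submodule~$N$ of~$B$ lies in~$\cT^\perp$ and has no non-zero submodule in~$\cH$, so that~$N \in \cF$.
Dually, all proper quotients of~$B$ lie in~$\cT$.

Let~$\cT'$ be the class of modules with a filtration whose factors are in~$\cT$ or isomorphic to~$B$.
It is closed under extensions, and under quotients since each quotient of~$B$ is~$B$ itself or lies in~$\cT$.
It satisfies~$\Hom(\cT',\cF) = 0$ because~$B \in {}^\perp\cF$, and it differs from~$\cT$ because~$0 \ne B \in \cT^\perp$.
By construction, $[\cT'] = [\cT] + \N\,[B]$.
The class~$\cF'$ is defined and treated dually.
\end{proof}

\subsection{Presentations and $\b{g}$-vectors}

Following~\cite{DerksenFei}, a \defn{presentation} is a morphism $f : P^{-1} \to P^0$ of projective modules, which we also regard as a complex in degrees~$-1$ and~$0$, up to homotopy.
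For a module~$M$, denote by~$\hom(f,M)$ and~$\ext(f,M)$ the dimensions over~$k$ of the kernel and of the cokernel of the induced map
\[
\Hom(P^0,M) \longrightarrow \Hom(P^{-1},M).
\]
Thus~$\hom(f,M) = \dim\Hom(\coker f, M)$.
The difference of these two numbers is additive on short exact sequences.
The \defn{$\b{g}$-vector} of~$f$ is the integer linear form~$\b{g}(f)$ on~$\Z^n$ defined by
\[
\pair{\b{g}(f)}{[M]} = \hom(f,M) - \ext(f,M),
\]
and the $\b{g}$-vector~$\b{g}(U)$ of a module~$U$ is that of its minimal projective presentation.

A presentation~$f$ is \defn{rigid} if~$\Hom(f,f[1]) = 0$ in the homotopy category, and a module~$U$ is \defn{$\tau$-rigid} if~$\Hom(U,\tau U) = 0$, where~$\tau$ is the Auslander--Reiten translation.
By~\cite[Sect.~3]{AIR}, the indecomposable rigid presentations are
\begin{itemize}
\item the minimal projective presentations of the indecomposable $\tau$-rigid modules, and
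\item the presentations~$P \to 0$, where~$P$ is an indecomposable projective module.
\end{itemize}
A rigid presentation is determined by its $\b{g}$-vector~\cite[Thm.~6.5]{DIJ}.
In particular, the $\b{g}$-vectors of two distinct indecomposable rigid presentations are not positive multiples of each other.

The algebra~$A$ is \defn{$\tau$-tilting finite} when it satisfies the conditions of the following statement.

\begin{theorem}[\cite{AIR, DIJ}]
\label{thm:finite}
The following are equivalent:
\begin{enumerate}[(i)]
\item there are finitely many indecomposable $\tau$-rigid modules up to isomorphism,
\item there are finitely many functorially finite torsion classes,
\item all torsion classes are functorially finite.
\end{enumerate}
\end{theorem}

Such an algebra has finitely many torsion classes and torsion-free classes, hence finitely many orthogonal pairs.
Functorial finiteness will only be used through Theorems~\ref{thm:finite} and~\ref{thm:duality}.

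\subsection{Duality with $\b{c}$-vectors}

The next statement combines the results of~\cite[Sects.~2 and~3]{AIR} and~\cite{KoenigYang}, see also~\cite{Asai}.
It is valid for any finite dimensional algebra.

\begin{theorem}
\label{thm:duality}
For each torsion pair~$(\cT,\cF)$ with~$\cT$ functorially finite, there exist indecomposable rigid presentations~$f_1, \dots, f_n$, modules~$C_1, \dots, C_n$ and a basis~$\b{c}_1, \dots, \b{c}_n$ of the lattice~$\Z^n$ such that
\begin{enumerate}[(i)]
\item $\cT = \set{X}{\ext(f_i,X) = 0 \text{ for all } i}$ and $\cF = \set{Y}{\hom(f_i,Y) = 0 \text{ for all } i}$,
\item for each~$j$, either~$C_j \in \cT$ and~$\b{c}_j = [C_j]$, or~$C_j \in \cF$ and~$\b{c}_j = -[C_j]$,
\item $\pair{\b{g}(f_i)}{\b{c}_j}$ is positive for~$i = j$ and zero for~$i \ne j$.
\end{enumerate}
Each indecomposable rigid presentation occurs in this way for some torsion pair.
\end{theorem}

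Let us indicate the dictionary with these references.
The sum~$f_1 \oplus \dots \oplus f_n$ is the two-term silting complex attached to~$\cT$ in~\cite{AIR}, which gives~(i), and the last assertion is the Bongartz completion.
This complex defines a bounded $t$-structure, whose heart consists of the complexes with~$H^0$ in~$\cT$, with~$H^{-1}$ in~$\cF$, and with no other cohomology.
By~\cite{KoenigYang}, the heart is a length category with $n$ simple objects~$Z_j$, and~$\Hom(f_i,Z_j[m]) \ne 0$ exactly when~$i = j$ and~$m = 0$.
Being simple, $Z_j$ lies in~$\cT$ or in~$\cF[1]$, and the \defn{$\b{c}$-vector}~$\b{c}_j$ is its class in the Grothendieck group.

Note that by~(i) and~(ii), one of~$\hom(f_i,C_j)$ and~$\ext(f_i,C_j)$ vanishes. Hence~(iii) yields
\begin{equation}
\label{eq:vanishing}
\hom(f_i,C_j) = 0 \qquad\text{for } i \ne j.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

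\section{Harder--Narasimhan polytopes}
\label{sec:polytopes}

The algebra~$A$ is still arbitrary in this section.

\begin{definition}[\cite{BKT}]
For a module~$M$, set
\[
\Sub(M) \eqdef \set{[V]}{V \text{ submodule of } M}
\qquad\text{and}\qquad
\HN(M) \eqdef \conv \Sub(M) \subset \R^n.
\]
The module~$M$ is \defn{saturated} if~$\Sub(M) = \HN(M) \cap \Z^n$.
\end{definition}

\begin{lemma}
\label{lem:basic}
Let~$M$ and~$N$ be modules.
\begin{enumerate}[(i)]
\item We have~$\Sub(M \oplus N) = \Sub(M) + \Sub(N)$. Thus~$\HN(M \oplus N) = \HN(M) + \HN(N)$ and~$\HN(M^r) = r\,\HN(M)$.
\item For any presentation~$f$ and any~$\b{e} \in \HN(M)$, we have~$\pair{\b{g}(f)}{\b{e}} \le \hom(f,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A submodule of~$M \oplus N$ is an extension of its projection to~$N$ by its intersection with~$M$, which gives the non-trivial inclusion in~(i).
For~(ii), a submodule~$V$ of~$M$ satisfies ${\pair{\b{g}(f)}{[V]} \le \hom(f,V) \le \hom(f,M)}$.
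\end{proof}

Torsion parts are known to give the vertices of~$\HN(M)$, see~\cite{BKT, Fei-combinatorics, AHIKM}.
We need to know the lattice points of the cones attached to these vertices.
As is done for generalized associahedra in~\cite[Sect.~5]{HPS}, we read the inequalities normal to the $\b{g}$-vectors in the dual basis of $\b{c}$-vectors.

\begin{lemma}
\label{lem:vertexCone}
With the notation of Theorem~\ref{thm:duality}, let~$tM$ be the torsion part of a module~$M$.
Then $\pair{\b{g}(f_i)}{[tM]} = \hom(f_i,M)$ for all~$i$, and
\[
\set{\b{e} \in \Z^n}{\pair{\b{g}(f_i)}{\b{e}} \le \hom(f_i,M) \text{ for all } i} \; = \; [tM] - [\cT] + [\cF].
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:duality}\,(i), we have~$\hom(f_i,M/tM) = 0$ and~$\ext(f_i,tM) = 0$.
Left exactness of~$\Hom(\coker f_i,-)$ then gives~$\hom(f_i,M) = \hom(f_i,tM) = \pair{\b{g}(f_i)}{[tM]}$.
Consequently, $\b{e}$ belongs to the left hand side exactly when all forms~$\b{g}(f_i)$ are non-negative on~$[tM] - \b{e}$.
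They are non-negative on~$[\cT] - [\cF]$ by Theorem~\ref{thm:duality}\,(i).
Conversely, by Theorem~\ref{thm:duality}\,(iii), an integer vector on which they are non-negative has non-negative integer coordinates in the basis~$\b{c}_1, \dots, \b{c}_n$.
It therefore lies in~$[\cT] - [\cF]$ by Theorem~\ref{thm:duality}\,(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The augmentation property}
\label{sec:augmentation}

In this section and the next, $A$ is $\tau$-tilting finite.
We will move submodules along morphisms, whose existence is ensured by the following well-known consequence of Theorem~\ref{thm:duality}.

\begin{lemma}
\label{lem:morphism}
If~$X$ and~$Y$ are non-zero modules with~$[X] = [Y]$, then~$\Hom(X,Y) \ne 0$.
\end{lemma}

\begin{proof}
Otherwise, the torsion pair~$(\cT,\cF)$ with~$\cF \eqdef X^\perp$ satisfies~$X \in \cT$ and~$Y \in \cF$.
By Theorem~\ref{thm:finite}, we can apply Theorem~\ref{thm:duality} to it.
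Since~$X \notin \cF$, there is an index~$i$ with~$\hom(f_i,X) > 0$.
Then~$\pair{\b{g}(f_i)}{[X]} = \hom(f_i,X) > 0$, whereas~$\pair{\b{g}(f_i)}{[Y]} = -\ext(f_i,Y) \le 0$.
\end{proof}

Suppose that two submodules of~$N$ have dimension vectors differing by~$[Z]$.
The module~$Z$ need not be related to~$N$ in any other way.
Nevertheless, after replacing the smaller submodule by another one with the same dimension vector, we can augment it by a non-zero quotient of~$Z$.

\begin{proposition}
\label{prop:augmentation}
Let~$N$ and~$Z \ne 0$ be modules, and assume that both~$\b{y}$ and~$\b{y} + [Z]$ belong to~$\Sub(N)$.
Then~$N$ has a submodule~$L$ such that~$[L] = \b{y}$ and~$\Hom(Z,N/L) \ne 0$.
\end{proposition}

\begin{proof}
Fix a submodule~$V$ of~$N$ with~$[V] = \b{y} + [Z]$.
Among the submodules~$L$ of~$N$ with~${[L] = \b{y}}$, choose one for which~$D \eqdef L \cap V$ has maximal dimension.
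The modules~$(L/D) \oplus Z$ and~$V/D$ have the same non-zero dimension vector.
By Lemma~\ref{lem:morphism}, there are morphisms
\[
\varphi : L/D \to V/D
\qquad\text{and}\qquad
\psi : Z \to V/D
\]
which are not both zero.

Inside~$(L+V)/D = (L/D) \oplus (V/D)$, the submodule~$\ker\varphi \oplus \im\varphi$ has dimension vector~$[L/D]$.
Its preimage~$L'$ in~$N$ thus satisfies~$[L'] = \b{y}$ and~$(L' \cap V)/D = \im\varphi$.
The choice of~$L$ forces~$\varphi = 0$.
Hence~$\psi \ne 0$, and we conclude by composing~$\psi$ with the embedding of~$V/D$ into~$N/L$.
\end{proof}

Iterating this property, we can fill the gaps of~$\Sub(N)$ in the direction of a module~$B$, up to an error made of proper submodules of~$B$.

\begin{proposition}
\label{prop:segment}
Let~$B \ne 0$ be a module whose proper submodules all belong to a torsion-free class~$\cF$.
Let~$N$ be a module and~$m \in \N$.
If both~$\b{z}$ and~$\b{z} - m[B]$ belong to~$\Sub(N)$, then
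\[
\b{z} - j[B] \in \Sub(N) + [\cF] \qquad\text{for all integers } 0 \le j \le m.
\]
\end{proposition}

\begin{proof}
Call a tuple~$(Z_1, \dots, Z_m)$ of submodules of~$B$ \defn{admissible} if the vector~$\b{y} \eqdef \b{z} - \sum_i [Z_i]$ belongs to~$\Sub(N)$.
By assumption, $(B, \dots, B)$ is admissible.

Consider a non-zero admissible tuple.
Proposition~\ref{prop:augmentation}, applied to~$Z \eqdef Z_1 \oplus \dots \oplus Z_m$, provides a submodule~$L$ of~$N$ with~$[L] = \b{y}$, an index~$i$ and a non-zero morphism~$\psi : Z_i \to N/L$.
The preimage of~$\im\psi$ in~$N$ has dimension vector~$\b{y} + [Z_i] - [\ker\psi]$.
Therefore, the tuple remains admissible when we replace~$Z_i$ by its proper submodule~$\ker\psi$.

Repeating this operation, we obtain a sequence of admissible tuples from~$(B, \dots, B)$ to~$(0, \dots, 0)$ in which a single entry changes at each step.
Along this sequence, the number of entries equal to~$B$ goes from~$m$ to~$0$ and drops by at most one at a time.
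Some admissible tuple thus has exactly~$j$ such entries.
For this tuple,
\[
\b{z} - j[B] = \Big( \b{z} - \sum_i [Z_i] \Big) + \sum_{Z_i \ne B} [Z_i] \; \in \; \Sub(N) + [\cF].
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Saturation}
\label{sec:saturation}

We now fix a module~$M$, and interpolate between the set~$\Sub(M)$ and the cones of Lemma~\ref{lem:vertexCone}.

\begin{definition}
For an orthogonal pair~$(\cT,\cF)$, set
\[
\Sub(M;\cT,\cF) \eqdef \Sub(M) - [\cT] + [\cF].
\]
\end{definition}

These sets absorb the error term of Proposition~\ref{prop:segment}, so that they have no gap in the direction of~$B$.

\begin{lemma}
\label{lem:noGap}
Let~$(\cT,\cF)$ be an orthogonal pair, and let~$B \ne 0$ be a module whose proper submodules all belong to~$\cF$.
If~$\b{e} + a[B]$ and~$\b{e} - b[B]$ belong to~$\Sub(M;\cT,\cF)$ for some~$a,b \in \N$, then so does~$\b{e}$.
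\end{lemma}

\begin{proof}
Write
\[
\b{e} + a[B] = [V_1] - [X_1] + [Y_1]
\qquad\text{and}\qquad
\b{e} - b[B] = [V_2] - [X_2] + [Y_2]
\]
with~$V_i \subseteq M$, $X_i \in \cT$ and~$Y_i \in \cF$.
Set~$X \eqdef X_1 \oplus X_2$, $Y \eqdef Y_1 \oplus Y_2$ and~$N \eqdef M \oplus X \oplus Y$.
The submodules~$V_1 \oplus X_2 \oplus Y_1$ and~$V_2 \oplus X_1 \oplus Y_2$ of~$N$ have dimension vectors
\[
\b{z} \eqdef \b{e} + [X] + a[B]
\qquad\text{and}\qquad
\b{z} - (a+b)[B].
\]
Proposition~\ref{prop:segment} with~$m = a+b$ and~$j = a$ gives~$\b{e} + [X] \in \Sub(N) + [\cF]$.
By Lemma~\ref{lem:basic}\,(i), this reads
\[
\b{e} \in \Sub(M) + \big( \Sub(X) - [X] \big) + \big( \Sub(Y) + [\cF] \big).
\]
Now~$\Sub(X) - [X] \subseteq -[\cT]$ since~$\cT$ is closed under quotients, and~$\Sub(Y) + [\cF] \subseteq [\cF]$ since~$\cF$ is closed under submodules and direct sums.
\end{proof}

We can now prove our main result, in the following form.

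\begin{theorem}
\label{thm:saturation}
For a module~$M$ over a $\tau$-tilting finite algebra and a vector~$\b{e} \in \Z^n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has a submodule with dimension vector~$\b{e}$,
\item $\b{e}$ lies in the polytope~$\HN(M)$,
\item $\pair{\b{g}(f)}{\b{e}} \le \hom(f,M)$ for all indecomposable rigid presentations~$f$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)~$\Rightarrow$~(ii) is trivial, and (ii)~$\Rightarrow$~(iii) follows from Lemma~\ref{lem:basic}\,(ii).
Assume that~$\b{e}$ satisfies~(iii) but not~(i).
Then~$\b{e} \notin \Sub(M;0,0)$.
Since there are finitely many orthogonal pairs, we can choose an orthogonal pair~$(\cT,\cF)$ which is maximal subject to
\[
\b{e} \notin \Sub(M;\cT,\cF).
\]

If~$(\cT,\cF)$ were a torsion pair, then~$\cT$ would be functorially finite by Theorem~\ref{thm:finite}, and Lemma~\ref{lem:vertexCone} would give~$\b{e} \in [tM] - [\cT] + [\cF] \subseteq \Sub(M;\cT,\cF)$.
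So it is not, and Lemma~\ref{lem:extension} provides a module~$B$ and two larger orthogonal pairs~$(\cT',\cF)$ and~$(\cT,\cF')$.
By maximality, $\b{e}$ belongs to both
\[
\Sub(M;\cT',\cF) = \Sub(M;\cT,\cF) - \N\,[B]
\qquad\text{and}\qquad
\Sub(M;\cT,\cF') = \Sub(M;\cT,\cF) + \N\,[B].
\]
In other words, $\b{e} + a[B]$ and~$\b{e} - b[B]$ belong to~$\Sub(M;\cT,\cF)$ for some~$a,b \in \N$.
As the proper submodules of~$B$ lie in~$\cF$, Lemma~\ref{lem:noGap} shows that~$\b{e} \in \Sub(M;\cT,\cF)$, a contradiction.
\end{proof}

The inequalities attached to the presentations~$P \to 0$ just say that the coordinates of~$\b{e}$ are non-negative.
The remaining ones are those of Theorem~\ref{thm:main}, which is therefore proved.

\begin{remark}
The submodules of~$M$ only depend on the quotient of~$A$ by the annihilator of~$M$.
A module over an arbitrary algebra is thus saturated as soon as this quotient is $\tau$-tilting finite.
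\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two classes of algebras}
\label{sec:examples}

We illustrate the criterion on algebras whose indecomposable modules can be listed (Section~\ref{subsec:repFinite}), and then on algebras for which this is out of reach (Section~\ref{subsec:preprojective}).

\subsection{Representation-finite algebras}
\label{subsec:repFinite}

An algebra with finitely many indecomposable modules is clearly $\tau$-tilting finite.

\begin{example}
Over the path algebra of a Dynkin quiver, each indecomposable module~$U$ is $\tau$-rigid, and~$\pair{\b{g}(U)}{\b{e}}$ is the value of the Euler form on~$[U]$ and~$\b{e}$.
We recover the criterion of~\cite{MollenhoffReineke}.
\end{example}

\begin{example}
Consider the quiver~$1 \to 2 \to \dots \to n$, with all paths of length two as relations.
A module is a complex of vector spaces~$M_i$ with differentials~$d_i : M_i \to M_{i+1}$.
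The indecomposable modules are simple or projective, and they are all $\tau$-rigid.
Hence there is a subcomplex with dimensions~$e_1, \dots, e_n$ if and only if
\[
0 \le e_i \le \dim M_i \quad\text{for } i \le n
\qquad\text{and}\qquad
e_i - e_{i+1} \le \dim\ker d_i \quad\text{for } i < n.
\]
\end{example}

\begin{example}
\label{exm:oneLoop}
Consider the quiver with an arrow~$\beta : 1 \to 2$ and a loop~$\gamma$ at~$2$, with the relation~$\gamma^2 = 0$.
Besides the projective modules~$P_1$ and~$P_2$, the indecomposable $\tau$-rigid modules are the cokernels of the maps~$P_2 \to P_1$ and~$P_2 \to P_1 \oplus P_1$ given by~$\beta$ and by~$(\beta,\gamma\beta)$.
The criterion consists of the bounds~$0 \le e_i \le \dim M_i$ together with
\[
e_1 - e_2 \le \dim\ker\beta
\qquad\text{and}\qquad
2e_1 - e_2 \le \dim\set{(v,w) \in M_1 \oplus M_1}{\beta v + \gamma\beta w = 0}.
\]
\end{example}

\subsection{Preprojective algebras}
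\label{subsec:preprojective}

Let~$A$ be the complex preprojective algebra of a simply laced Dynkin diagram.
It is wild unless the diagram is~$A_n$ with~$n \le 5$ or~$D_4$.
Y.~Mizuno~\cite{Mizuno} showed that it is always $\tau$-tilting finite, and that the cones spanned by the $\b{g}$-vectors~$\b{g}(f_1), \dots, \b{g}(f_n)$ of Theorem~\ref{thm:duality} are the Weyl chambers.
Theorem~\ref{thm:saturation} thus decides the non-emptiness of any quiver Grassmannian over~$A$ by one inequality for each ray of the Weyl fan.

\begin{example}
In type~$A_2$, a module is a pair of maps~$\alpha : M_1 \to M_2$ and~$\beta : M_2 \to M_1$ whose two compositions vanish.
The six rays of the Weyl fan give the six inequalities
\[
0 \le e_1 \le \dim M_1, \qquad 0 \le e_2 \le \dim M_2, \qquad -\dim\ker\beta \le e_1 - e_2 \le \dim\ker\alpha.
\]
\end{example}

When~$M$ is general in an irreducible component of its module variety, $\HN(M)$ is a Mirkovi\'c--Vilonen polytope~\cite{BaumannKamnitzer, BKT}.
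Theorem~\ref{thm:saturation} requires no such genericity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Consequences and limits of the criterion}
\label{sec:further}

This section contains the proofs of Theorems~\ref{thm:converseIntro} and~\ref{thm:MinkowskiIntro}.

\subsection{Minkowski sums}
\label{subsec:Minkowski}

A lattice polytope~$\mathsf{Q}$ has the \defn{integer decomposition property} if, for all~$r \ge 1$, each lattice point of~$r\mathsf{Q}$ is a sum of~$r$ lattice points of~$\mathsf{Q}$.
Its \defn{toric ideal} lives in the polynomial ring with one variable~$x_{\b{e}}$ for each lattice point~$\b{e}$ of~$\mathsf{Q}$, and is spanned by the binomials~$x_{\b{e}_1} \cdots x_{\b{e}_r} - x_{\b{e}'_1} \cdots x_{\b{e}'_r}$ such that~$\sum_i \b{e}_i = \sum_i \b{e}'_i$, see~\cite[Chap.~4]{Sturmfels}.
These relations are controlled by a variant of Proposition~\ref{prop:augmentation}.

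\begin{proposition}
\label{prop:quadratic}
Let~$M_1, \dots, M_r$ be modules over a $\tau$-tilting finite algebra.
Any two tuples of~$\Sub(M_1) \times \dots \times \Sub(M_r)$ with the same sum are connected, inside this product, by moves which preserve the sum and change at most two entries.
\end{proposition}

\begin{proof}
Choose submodules~$V_i$ and~$V'_i$ of~$M_i$ realizing the two tuples, and set~$D_i \eqdef V_i \cap V'_i$.
The modules~$\bigoplus_i V_i/D_i$ and~$\bigoplus_i V'_i/D_i$ have the same dimension vector.
We argue by induction on the dimension of the second one.
If it is zero, then~$V_i = V'_i$ for all~$i$.
Otherwise, Lemma~\ref{lem:morphism} gives a non-zero morphism~$\varphi : V_i/D_i \to V'_j/D_j$ for some indices~$i$ and~$j$.
Let~$K \subseteq V_i$ and~$I \subseteq V'_j$ be the preimages of~$\ker\varphi$ and~$\im\varphi$.
If~$i = j$, replace~$V_i$ by~$K + I$, which has the same dimension vector.
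If~$i \ne j$, replace~$V_i$ by~$K$ and~$V_j$ by~$V_j + I$, which transfers~$[\im\varphi]$ from the $i$th entry to the $j$th one.
In both cases, $D_j$ is replaced by the strictly larger module~$I$ and the other intersections do not change, so that the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MinkowskiIntro}]
By Lemma~\ref{lem:basic}\,(i) and Theorem~\ref{thm:saturation},
\[
\big( \HN(M) + \HN(N) \big) \cap \Z^n = \HN(M \oplus N) \cap \Z^n = \Sub(M \oplus N) = \Sub(M) + \Sub(N).
\]
The same computation for~$M^r$ gives the integer decomposition property.
Finally, the lattice points of~$\HN(M)$ are the elements of~$\Sub(M)$, so that Proposition~\ref{prop:quadratic} with~$M_1 = \dots = M_r = M$ writes each of the binomials spanning the toric ideal as a sum of multiples of quadratic ones.
\end{proof}

\subsection{Fields of definition}
\label{subsec:fields}

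A module can acquire submodules with new dimension vectors after an extension of scalars, as happens for a pencil of square matrices with no eigenvalue in the ground field.
Our criterion rules this out.

\begin{corollary}
Let~$A = kQ/I$ be a $\tau$-tilting finite algebra given by a quiver with admissible relations, and let~$M$ be an $A$-module.
If~$\Gr_{\b{e}}(M)$ has a point over some field extension~$k'$ of~$k$, then it has a point over~$k$.
\end{corollary}

\begin{proof}
Extension of scalars to~$k'$ changes neither~$\b{g}(f)$ nor~$\hom(f,M)$.
Lemma~\ref{lem:basic}\,(ii) over~$A \otimes_k k'$ therefore shows that~$\b{e}$ satisfies condition~(iii) of Theorem~\ref{thm:saturation} over~$A$.
\end{proof}

\subsection{Optimality}
\label{subsec:optimality}

Let~$A$ be again any finite dimensional algebra.
For a linear form~$\theta$, denote by~$h_M(\theta)$ its maximum on~$\Sub(M)$.
We say that a finite set~$\Theta$ of integer linear forms \defn{detects submodules} if, for every module~$M$, the set~$\Sub(M)$ consists of the lattice points of the polyhedron
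\[
\mathsf{Q}(M) \eqdef \set{\b{x} \in \R^n}{\pair{\theta}{\b{x}} \le h_M(\theta) \text{ for all } \theta \in \Theta}.
\]
If some system of upper bounds on the forms of~$\Theta$ describes~$\Sub(M)$, then so do the bounds~$h_M(\theta)$.
Moreover, distinct indecomposable rigid presentations have $\b{g}$-vectors on distinct rays.
Theorem~\ref{thm:converseIntro} thus follows from the next statement.

\begin{theorem}
A finite set~$\Theta$ of integer linear forms detects submodules if and only if it contains a positive multiple of~$\b{g}(f)$ for each indecomposable rigid presentation~$f$.
In particular, such a set exists if and only if~$A$ is $\tau$-tilting finite.
\end{theorem}

\begin{proof}
Assume that~$\Theta$ detects submodules.
We claim that~$\mathsf{Q}(M) = \HN(M)$ for all~$M$.
Indeed, consider a rational point~$\b{x} \in \mathsf{Q}(M)$ and an integer~$r \ge 1$ with~$r\b{x} \in \Z^n$.
By Lemma~\ref{lem:basic}\,(i), we have~$r\b{x} \in r\mathsf{Q}(M) = \mathsf{Q}(M^r)$, whence~$r\b{x} \in \Sub(M^r) \subseteq r\,\HN(M)$.
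The claim follows since rational points are dense in the rational polyhedron~$\mathsf{Q}(M)$, which contains~$\HN(M)$.

Let now~$f$ be an indecomposable rigid presentation.
Choose a torsion pair as in Theorem~\ref{thm:duality} for which~$f = f_1$, and consider the module
\[
M \eqdef C_2 \oplus \dots \oplus C_n \oplus S_1 \oplus \dots \oplus S_n.
\]
The simple summands make~$\HN(M)$ full-dimensional.
For~$j \ge 2$, the form~$\b{g}(f)$ is non-positive on~$\HN(C_j)$ by~\eqref{eq:vanishing} and Lemma~\ref{lem:basic}\,(ii), and it vanishes at both~$\b{0}$ and~$[C_j] = \pm\b{c}_j$.
The face of~$\HN(M)$ which maximizes~$\b{g}(f)$ is the Minkowski sum of the corresponding faces of the summands, so that it contains segments parallel to~$\b{c}_2, \dots, \b{c}_n$.
Since~$\b{g}(f) \ne 0$, this face is a facet.
As~$\HN(M) = \mathsf{Q}(M)$, the set~$\Theta$ must contain a positive multiple of its outer normal vector~$\b{g}(f)$.

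Conversely, assume that~$\Theta$ contains a positive multiple of each~$\b{g}(f)$.
Since~$\Theta$ is finite and these $\b{g}$-vectors lie on distinct rays, $A$ is $\tau$-tilting finite.
As~$h_M(\b{g}(f)) \le \hom(f,M)$ by Lemma~\ref{lem:basic}\,(ii), each lattice point of~$\mathsf{Q}(M)$ satisfies condition~(iii) of Theorem~\ref{thm:saturation}, and thus lies in~$\Sub(M)$.
\end{proof}

\subsection{Beyond $\tau$-tilting finite algebras}
\label{subsec:beyond}

Allowing infinitely many inequalities does not rescue the criterion in general, even for tame algebras.

\begin{example}
Add to the algebra of Example~\ref{exm:oneLoop} a loop~$\alpha$ at the vertex~$1$, with the relation~${\alpha^2 = 0}$.
The resulting algebra is gentle, hence tame.
Let~$M$ be the module with bases~$v_1, v_2$ of~$M_1$ and~$v_3, v_4$ of~$M_2$, where~$\alpha v_1 = v_2$, $\beta v_2 = v_3$, $\gamma v_3 = v_4$, and all other images of basis vectors vanish.
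It is uniserial, and
\[
\Sub(M) = \{ (0,0), \, (0,1), \, (0,2), \, (1,2), \, (2,2) \}.
\]
The lattice point~$(1,1)$ of~$\HN(M)$ is missing, so that~$M$ is not saturated.
\end{example}

Theorem~\ref{thm:converseIntro} characterizes the algebras with a finite linear criterion.
We do not determine which of the remaining algebras have only saturated modules.
Note also that our results concern the non-emptiness of quiver Grassmannians, and say nothing about their Euler characteristics, which are the coefficients of the $F$-polynomials of~\cite{Fei-combinatorics}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
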